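\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\af}{\mathfrak a}
\newcommand{\hf}{\mathfrak h}
\newcommand{\mf}{\mathfrak m}
\newcommand{\wo}{\bar w_0}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hw}{hw}

\title{Geometric crystals, Whittaker processes\\ and the uniqueness of Haar measure}
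\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every complex semisimple group, Chhaibi proved that the highest weight of the geometric crystal generated by a Brownian motion is a diffusion, given by a Doob transform of the quantum Toda Hamiltonian. He also showed that the position inside the crystal is distributed according to the superpotential. We give a short proof of both theorems, for all drifts.

A rank one Girsanov formula shows that the conditional law of the Lusztig parameter, divided by an explicit density, is invariant under the simple root subgroups. It is therefore a Haar measure. The Markov property follows by projecting a drift. The argument starts directly from the identity of the group, and it needs no estimate on the superpotential.
\end{abstract}

\paragraph{Keywords.} Geometric crystals, Brownian motion, Pitman transforms, Whittaker functions, quantum Toda Hamiltonian, Girsanov's theorem, Haar measure.

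\section{Introduction}

In Littelmann's discrete path model, the reason why probability and representation theory fit together is easy to state. The root operators preserve both the uniform measure on paths and the highest weight path, and they act transitively on each connected crystal. Hence a random walk is uniformly distributed in its crystal, given its highest weight path, and the Markov property of the highest weight follows (see \cite[Section 5]{BBO}). We show that this reasoning also works for geometric crystals and Brownian motion, with Girsanov's theorem in the place of counting.

The subject begins with Pitman's $2M-X$ theorem \cite{Pit}, extended to all Weyl chambers by Biane, Bougerol and O'Connell \cite{BBO}. Its geometric version is due to Matsumoto and Yor \cite{MY} for $SL_2$, and to O'Connell \cite{OC} for $GL_n$. The general case is the main result of Chhaibi's thesis \cite{Ch13} (see also the articles \cite{Ch14,Ch15}), where it is phrased in terms of the geometric crystals of Berenstein and Kazhdan \cite{BK}. It consists of Theorems \ref{thm:markov} and \ref{thm:canonical} below.

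\paragraph{The earlier proof:}
The thesis first parametrizes path crystals. For a drift in the Weyl chamber, it computes the limit law of the unipotent part of the process, by iterating an enlargement of filtration along a reduced word. Conditioning on that limit produces a diffusion with a finite starting point. A filtering identity and the Rogers--Pitman criterion then cover all drifts. Finally the starting point is sent to infinity by Laplace's method. This last step requires that the superpotential be proper and have a unique minimum, the uniqueness being derived from its Laurent positivity.

\paragraph{The present proof:}
None of these steps is used here. We obtain the conditional law first, at a fixed time and for an arbitrary drift, and deduce everything else from it. This includes the convergence of the Whittaker integral and the Toda equation.

Besides textbook Lie theory and stochastic calculus, we quote two things. The first is the total positivity facts (P1)--(P3), which are needed to state the theorems. The second is Wallach's Plancherel theorem. As in \cite{Ch13}, it serves only to write the law at a fixed time as a spectral integral. It plays no part in the Markov property, the generator or the conditional law.

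\paragraph{Related works:}
Several ingredients are known, and are reproved below.
\begin{itemize}
\item The path identities of Lemma \ref{lem:paths} go back to \cite{BBO,BBO2} and are developed in \cite{Ch13}.
\item The relation between the toric and Haar measures is in \cite{GLO,Rie08,Ch13}.
\item Rank one absolute continuity formulae like Proposition \ref{prop:girsanov} are studied by Donati-Martin, Matsumoto and Yor \cite{DMY} and by Hariya \cite{Har}. These authors derive them from the results of \cite{MY}, whereas we go in the other direction. A similar computation gives the $PSL_2(\R)$-invariance of the Schwarzian measure \cite{BLW}.
\item Passing from a conditional law to a generator by projecting the drift is the innovation method of filtering theory, which Matsumoto and Yor use in rank one.
\item The Feynman--Kac characterization of Whittaker functions is due to Baudoin and O'Connell \cite{BO}. Algebraic proofs of the Toda equation for the crystal integral are given by Rietsch \cite{Rie12} and Lam \cite{Lam}.
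\end{itemize}
The step that appears to be new is Proposition \ref{prop:conditional}, where the rank one formulae for the different simple roots are combined through the uniqueness of Haar measure.

\section{Preliminaries}

\subsection{On Lie groups}
Let $G$ be a simply connected complex semisimple group of rank $r$, with Cartan subalgebra $\hf=\af+i\af$. We identify $\af$ with its dual through the Killing form $\ip{\cdot,\cdot}$, which may be rescaled on each simple factor. We write $\Pi\subset\Phi^+$ for the simple and positive roots, $W$ for the Weyl group, $C$ for the open Weyl chamber and $\rho$ for half the sum of the positive roots. Put $c_\alpha=\half\ip{\alpha,\alpha}$, so that $\alpha=c_\alpha\alpha^\vee$. For $a=e^y$ in $A=\exp\af$ and $\zeta\in\hf$, put $a^\zeta=e^{\ip{\zeta,y}}$.

Let $e_\alpha,f_\alpha$ ($\alpha\in\Pi$) be Chevalley generators. The elements $x_\alpha(t)=e^{te_\alpha}$ and $y_\alpha(t)=e^{tf_\alpha}$, $t\in\R$, generate the real unipotent groups $U$ and $N$, with Lie algebras $\mathfrak u$ and $\mathfrak n$. The homomorphisms $\chi_\alpha:U\to\R$ and $\chi^-_\alpha:N\to\R$ are defined by
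\[
\chi_\alpha(x_\beta(t))=\chi^-_\alpha(y_\beta(t))=t\,\delta_{\alpha\beta},
\]
and $\chi=\sum_{\alpha\in\Pi}\chi_\alpha$. The Gauss decomposition is written $g=[g]_-[g]_0[g]_+$, with $[g]_-\in N$, $[g]_0\in\exp\hf$ and $[g]_+\in U$.

A reduced word is a sequence $(\alpha_1,\dots,\alpha_m)$ of simple roots such that $s_{\alpha_1}\cdots s_{\alpha_m}$ is a reduced expression of the longest element $w_0$. Any simple root can be taken as first letter. With $w_k=s_{\alpha_1}\cdots s_{\alpha_k}$ for $k\geq1$, the roots $\beta_k=s_{\alpha_1}\cdots s_{\alpha_{k-1}}\alpha_k$ enumerate $\Phi^+$, and
\begin{equation}\label{eq:rho}
\beta_1+\dots+\beta_k=\rho-w_k\rho .
\end{equation}
Let $\bar s_\alpha=x_\alpha(-1)y_\alpha(1)x_\alpha(-1)=y_\alpha(1)x_\alpha(-1)y_\alpha(1)$. The product $\wo=\bar s_{\alpha_1}\cdots\bar s_{\alpha_m}$ does not depend on the word, and $\Ad(\wo)f_\alpha=-e_{\alpha^*}$ where $\alpha^*=-w_0\alpha$.

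\subsection{On total positivity}
A \emph{path} is a continuous map $\pi:\R_+\to\af$ with $\pi_0=0$. It drives the flow
\[
B_t(\pi)=N_t(\pi)e^{\pi_t},\qquad
\dot N_t=N_t\sum_{\alpha\in\Pi}c_\alpha e^{-\alpha(\pi_t)}f_\alpha,\qquad N_0=1 .
\]
This flow, denoted by $B^\theta_t$ in \cite{Ch13}, is continuous in $\pi$ for locally uniform convergence. We have
\begin{equation}\label{eq:I}
\chi^-_\alpha(N_t(\pi))=I^\alpha_t(\pi):=c_\alpha\int_0^te^{-\alpha(\pi_s)}ds ,
\end{equation}
and, when $\pi$ is $C^1$,
\begin{equation}\label{eq:ode}
B_t^{-1}\dot B_t=\dot\pi_t+\sum_{\alpha\in\Pi}c_\alpha f_\alpha .
\end{equation}
We use three classical facts.
\begin{itemize}
\item[(P1)] The map $(t_1,\dots,t_m)\mapsto x_{\alpha_1}(t_1)\cdots x_{\alpha_m}(t_m)$ is a diffeomorphism from $\R_{>0}^m$ onto an open set $U_{>0}\subset U$ that does not depend on the reduced word \cite{Lus,BZ}. The set $N_{>0}$ is defined likewise with the $y_\alpha$.
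\item[(P2)] The twist $z\mapsto n(z):=[z\wo]_-$ is a diffeomorphism from $U_{>0}$ onto $N_{>0}$ \cite{BZ}.
\item[(P3)] For every path and every $t>0$, we have $N_t(\pi)\in N_{>0}$. This is the positivity of minors in \cite[Lemma 3.4]{BBO}, whose proof by iterated integrals applies to continuous paths, combined with the criterion \cite[Theorem 1.5]{BZ}.
\end{itemize}

\subsection{On geometric crystals}
For $z\in U_{>0}$, put
\[
a(z)=[z\wo]_0,\qquad \kappa_\alpha(z)=-\chi_\alpha([z\wo]_+).
\]
Section \ref{sec:toric} shows that $a(z)\in A$ and $\kappa_\alpha(z)>0$. By (P2), the geometric crystal $\Bc=N_{>0}A$ is then diffeomorphic to $U_{>0}\times\af$, through
\[
x=n(z)\,a(z)\,e^\lambda=z\,\wo\,e^\lambda u,\qquad u=e^{-\lambda}[z\wo]_+^{-1}e^{\lambda}.
\]
A factorization $x=z\wo e^\lambda u$ with $z,u\in U$ is unique, since it amounts to the Gauss decomposition of $\wo^{-1}x$. We call $z$ the Lusztig parameter of $x$ and $\lambda=\hw(x)=\log[\wo^{-1}x]_0$ its highest weight, and we put $\Bc(\lambda)=\hw^{-1}(\lambda)$. The weight and the superpotential are
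\begin{equation}\label{eq:fB}
\begin{gathered}
\gamma(x)=\log[x]_0=\lambda+\log a(z),\\
f_B(x)=\chi(z)+\chi(u),\qquad\text{where}\quad \chi_\alpha(u)=e^{-\alpha(\lambda)}\kappa_\alpha(z).
\end{gathered}
\end{equation}
The toric measure on $U_{>0}$, and hence on each $\Bc(\lambda)$, is $\omega=\prod_k dt_k/t_k$ in the coordinates (P1).

\begin{definition}
The Whittaker function with parameter $\zeta\in\hf$ is
\begin{equation}\label{eq:psi}
\psi_\zeta(\lambda)=\int_{\Bc(\lambda)}e^{\ip{\zeta,\gamma}-f_B}\,d\omega
=e^{\ip{\zeta,\lambda}}\int_{U_{>0}}a(z)^\zeta\,
e^{-\chi(z)-\sum_\alpha e^{-\alpha(\lambda)}\kappa_\alpha(z)}\,\omega(dz).
\end{equation}
For real $\zeta$ it is a priori an element of $(0,\infty]$. The quantum Toda Hamiltonian and the Sklyanin density are
\[
H=\half\Delta-V,\quad V=\sum_{\alpha\in\Pi}c_\alpha e^{-\alpha},\qquad
s(\nu)=\frac{|b(i\nu)|^{-2}}{(2\pi)^r|W|},\quad
b(\zeta)=\prod_{\beta\in\Phi^+}\Gamma(\ip{\zeta,\beta^\vee}).
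\]
\end{definition}

\section{Main results}

Under $\P_\mu$, the canonical process $X$ is a Brownian motion in $\af$, started at $0$, with an arbitrary drift $\mu\in\af$. For $t>0$, write
\[
B_t=B_t(X)=z_t\,\wo\,e^{\Lambda_t}u_t,\qquad \Fc^\Lambda_t=\sigma(\Lambda_s;\ 0<s\le t).
\]
Thus $X_t=\gamma(B_t)$, and $\Lambda_t=\hw(B_t)$ is the highest weight process. Up to a constant shift, it is the geometric Pitman transform $\mathcal T_{w_0}X$.

\subsection{The highest weight is a diffusion}

\begin{thm}[Chhaibi]\label{thm:markov}
For every $\mu\in\af$, the function $\psi_\mu$ is finite and smooth. Under $\P_\mu$, the process $(\Lambda_t)_{t>0}$ is a diffusion with generator
\[
\half\Delta+\nabla\log\psi_\mu\cdot\nabla=\psi_\mu^{-1}\left(H-\half|\mu|^2\right)\psi_\mu .
\]
For $t>0$, the law of $\Lambda_t$ is
\begin{equation}\label{eq:law}
e^{-t|\mu|^2/2}\,\psi_\mu(x)\left(\int_\af e^{-t|\nu|^2/2}\,\psi_{-i\nu}(x)\,s(\nu)\,d\nu\right)dx .
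\end{equation}
\end{thm}
\begin{proof}
See Sections \ref{sec:whittaker} and \ref{sec:process}.
\end{proof}

\subsection{The conditional law inside the crystal}

\begin{thm}[Chhaibi]\label{thm:canonical}
For every $\mu\in\af$ and $t>0$, the law of $B_t$ under $\P_\mu$, given $\Fc^\Lambda_t$, is the canonical probability measure
\[
\frac1{\psi_\mu(\lambda)}\,e^{\ip{\mu,\gamma(x)}-f_B(x)}\,\omega(dx)
\quad\text{on }\Bc(\lambda),\qquad\text{with }\lambda=\Lambda_t .
\]
\end{thm}
\begin{proof}
This is Proposition \ref{prop:conditional}.
\end{proof}

\begin{example}[$A_1$-type]
Take $\af=\R$ and $\alpha=2$. Then $I_t=2\int_0^te^{-2X_s}ds$, $\Lambda_t=X_t+\log I_t$ and $z_t=x_\alpha(1/I_t)$. Given $\Lambda_t=\lambda$, the variable $1/I_t$ has a law proportional to $y^{\mu-1}\exp(-y-e^{-2\lambda}/y)\,dy$. Moreover $\psi_\mu(\lambda)=2K_\mu(2e^{-\lambda})$ and $s(\nu)=\nu\sinh(\pi\nu)/(4\pi^2)$.
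\end{example}

\begin{rmk}
The Sklyanin density printed in \cite{Ch13} has the additional constant factor $\prod_{\beta\in\Phi^+}\pi\sqrt{2/\ip{\beta,\beta}}$. It has to be dropped for \eqref{eq:law} to have total mass one. In the example, this can be checked with the Kontorovich--Lebedev inversion formula.
\end{rmk}

\subsection{Strategy}
Section \ref{sec:toric} relates $\omega$ to the Haar measure of $U$. Section \ref{sec:paths} considers a path transform that fixes $\Lambda$ and multiplies $z_t$ on the left by $x_\alpha(\xi)$. Its Girsanov density is a ratio of two values of the canonical density, and Theorem \ref{thm:canonical} follows. Sections \ref{sec:whittaker} and \ref{sec:process} deduce Theorem \ref{thm:markov} from it.

\section{Toric measure and Haar measure}\label{sec:toric}

Call a Radon measure $\mf$ on $U_{>0}$ \emph{locally invariant} if, for all $\alpha\in\Pi$ and $\varphi\in C_c^\infty(U_{>0})$,
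\[
\int\varphi(x_\alpha(\xi)z)\,\mf(dz)=\int\varphi(z)\,\mf(dz)\qquad\text{for all small enough }\xi>0 .
\]

\begin{lemma}\label{lem:haar}
A locally invariant measure is a multiple of the Haar measure of $U$, restricted to $U_{>0}$.
\end{lemma}
\begin{proof}
Consider the right-invariant vector fields $D$ on $U$ such that $\int D\varphi\,d\mf=0$ for all $\varphi\in C^\infty_c(U_{>0})$. They form a Lie algebra. Differentiating at $\xi=0$ shows that it contains the fields given by the $e_\alpha$, which generate $\mathfrak u$. So it contains all right-invariant fields. These preserve the Haar measure and span every tangent space. The density of $\mf$ with respect to the Haar measure is therefore a distribution with zero differential on the connected set $U_{>0}$, hence a constant.
\end{proof}

\begin{lemma}\label{lem:toric}
In the coordinates \textup{(P1)}, we have $a(z)=\prod_kt_k^{\beta_k^\vee}$. The measure $\omega$ does not depend on the reduced word, and $dz:=a(z)^\rho\,\omega(dz)$ is the restriction of a Haar measure of $U$.
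\end{lemma}
\begin{proof}
Put $\dot w_k=\bar s_{\alpha_1}^{-1}\cdots\bar s_{\alpha_k}^{-1}$, $a_k=\prod_{j\le k}t_j^{\beta_j^\vee}$ and $F_k=\Ad(\dot w_{k-1})f_{\alpha_k}$, which is a root vector for $-\beta_k$. Empty products equal $1$. We claim that
\[
x_{\alpha_1}(t_1)\cdots x_{\alpha_k}(t_k)=e^{p_1F_1}\cdots e^{p_kF_k}\,a_k\,\dot w_k\,v_k,
\qquad p_k=a_{k-1}^{-\beta_k}\left(t_k^{-1}+\chi^-_{\alpha_k}(v_{k-1})\right),
\]
where $v_0=1$ and $v_k\in N$ depends only on $t_1,\dots,t_k$. Indeed, in $SL_2$ one has
\[
x_\alpha(t)=y_\alpha(1/t)\,t^{\alpha^\vee}\bar s_\alpha^{-1}\,y_\alpha(1/t),
\]
and $t^{\alpha^\vee}\bar s_\alpha^{-1}$ normalizes $\ker\chi^-_\alpha$. Hence, for $v\in N$,
\[
v\,x_\alpha(t)\in y_\alpha\left(t^{-1}+\chi_\alpha^-(v)\right)t^{\alpha^\vee}\bar s_\alpha^{-1}N .
\]
Applying this to $v_{k-1}x_{\alpha_k}(t_k)$ and moving the factor $y_{\alpha_k}$ to the left of $a_{k-1}\dot w_{k-1}$ proves the claim by induction. Since $\dot w_m=\wo^{-1}$, we obtain $a(z)=a_m$ and $n(z)=e^{p_1F_1}\cdots e^{p_mF_m}$.

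The map $t\mapsto p$ is triangular. By \eqref{eq:rho},
$\sum_{k>j}\ip{\beta_k,\beta_j^\vee}=\ip{\rho+w_j\rho,\beta_j^\vee}=\ip{\rho,\beta_j^\vee}-1$. So the absolute value of the Jacobian is
\[
\prod_kt_k^{-2}a_{k-1}^{-\beta_k}=\prod_jt_j^{-1-\ip{\rho,\beta_j^\vee}} .
\]
As $dp_1\cdots dp_m$ is a Haar measure on $N$, the measure $a^{-\rho}\omega$ is the pull-back of a Haar measure by the twist. Thus $\omega$ is independent of the word up to a constant factor. The factor is $1$, because $\int a^\rho e^{-\chi}d\omega=b(\rho)$ for every word.

Finally, given $\alpha\in\Pi$, choose a word with $\alpha_1=\alpha$. Then $a^\rho\omega$ is the product of $dt_1$ and a measure in the other variables, while left multiplication by $x_\alpha(\xi)$ is $t_1\mapsto t_1+\xi$. So $a^\rho\omega$ is locally invariant, and Lemma \ref{lem:haar} applies.
\end{proof}

We also need a symmetry of the twist, given by the Sch\"utzenberger involution.

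\begin{lemma}\label{lem:S}
There is an involution $S$ of $U_{>0}$ that preserves $\chi$, $a$ and $\omega$, and satisfies
\[
\kappa_\alpha(Sz)=\chi_\alpha^-(n(z)).
\]
In particular $\kappa_\alpha>0$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the anti-automorphism of $G$ that fixes $\exp\hf$ pointwise and exchanges $x_\alpha(t)$ with $y_\alpha(-t)$. It fixes each $\bar s_\alpha$, hence $\wo$. The map $Sz=\wo\sigma(z)\wo^{-1}$ is an anti-automorphism of $U$ that sends $x_\alpha(t)$ to $x_{\alpha^*}(t)$. It is therefore an involution preserving $U_{>0}$, $\chi$ and the Haar measure. Moreover
\[
(Sz)\wo=\sigma(z\wo)=\sigma([z\wo]_+)\;a(z)\;\sigma(n(z))
\]
is a Gauss decomposition. This gives $a(Sz)=a(z)$ and the formula for $\kappa_\alpha$. The invariance of $\omega$ follows from Lemma \ref{lem:toric}, and the positivity from (P2).
\end{proof}

\section{Path transforms and the canonical measure}\label{sec:paths}

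Fix $\alpha\in\Pi$ and $\xi>0$, and write $I_t=I_t^\alpha$. For a path $\pi$, define
\[
\xi_t=\frac{\xi\,e^{-\alpha(\pi_t)}}{1+\xi I_t(\pi)},\qquad
\tilde\pi_t=\pi_t+\log\left(1+\xi I_t(\pi)\right)\alpha^\vee=\pi_t+\Big(\int_0^t\xi_s\,ds\Big)\alpha .
\]

\subsection{Two deterministic identities}

\begin{lemma}\label{lem:paths}
Let $\pi$ be a path, and write $B_t(\pi)=z_t\wo e^{\Lambda_t}u_t$ for $t>0$.
\begin{itemize}
\item[(i)] For $0<s<t$, we have
$\displaystyle\Lambda_t-\Lambda_s=\pi_t-\pi_s+\sum_{\beta\in\Pi}\Big(\int_s^t\chi_\beta(u_{t'})\,dt'\Big)\beta$.
\item[(ii)] We have $B_t(\tilde\pi)=x_\alpha(\xi)\,B_t(\pi)\,x_\alpha(-\xi_t)$. Hence replacing $\pi$ by $\tilde\pi$ changes $(z_t,\Lambda_t,u_t)$ into $(x_\alpha(\xi)z_t,\ \Lambda_t,\ u_tx_\alpha(-\xi_t))$.
\end{itemize}
\end{lemma}
\begin{proof}
By continuity, we may assume that $\pi$ is $C^1$.

(i) Differentiating the Gauss decomposition of $\wo^{-1}B_t$ shows that $\Ad(u_t)(B_t^{-1}\dot B_t)$ belongs to $\dot\Lambda_t+\mathfrak n+\mathfrak u$. Modulo $\mathfrak u$, we have $\Ad(u_t)\dot\pi_t=\dot\pi_t$ and $\Ad(u_t)f_\beta=f_\beta+\chi_\beta(u_t)\beta^\vee$. Conclude with \eqref{eq:ode} and $c_\beta\beta^\vee=\beta$.

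(ii) The right-hand side $R_t$ satisfies $R_0=1$ and
\begin{align*}
R_t^{-1}\dot R_t&=\Ad(x_\alpha(\xi_t))\Big(\dot\pi_t+\sum_\beta c_\beta f_\beta\Big)-\dot\xi_te_\alpha\\
&=\dot\pi_t+\xi_t\alpha+\sum_\beta c_\beta f_\beta-\left(\dot\xi_t+\alpha(\dot\pi_t)\xi_t+c_\alpha\xi_t^2\right)e_\alpha .
\end{align*}
The last bracket vanishes by the definition of $\xi_t$. What remains is equation \eqref{eq:ode} for $\tilde\pi$.
\end{proof}

\subsection{The Girsanov density}
Fix $\mu\in\af$ and $T>0$. By Lemma \ref{lem:toric}, the measure $e^{\ip{\mu,\gamma}-f_B}\omega$ on $\Bc(\lambda)$ has the density
\[
F(x)=F(z,\lambda)=e^{\ip{\mu,\gamma(x)}-f_B(x)}\,a(z)^{-\rho}
\]
with respect to $dz$. This function is positive and continuous on $\Bc$.

\begin{proposition}\label{prop:girsanov}
For every bounded measurable functional $\Psi$ of paths on $[0,T]$,
\[
\E_\mu\left[\Psi(\tilde X)\,\frac{F(B_T(\tilde X))}{F(B_T(X))}\right]
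=\E_\mu\left[\Psi(X)\,;\ \xi I_T(X)<1\right].
\]
\end{proposition}
\begin{proof}
Take $\pi=X$ and let $X^\circ_t=X_t-\mu t$. By It\^o's formula,
\[
d\xi_t=-\xi_t\,\alpha(dX^\circ_t)-c_\alpha\xi_t^2\,dt+(c_\alpha-\alpha(\mu))\,\xi_t\,dt .
\]
Since $c_\alpha\int_0^t\xi_s\,ds=\log(1+\xi I_t)$, the exponential local martingale that removes the drift $\xi_t\alpha$ is
\[
M_t:=\exp\Big(-\int_0^t\xi_s\,\alpha(dX_s^\circ)-c_\alpha\int_0^t\xi_s^2\,ds\Big)
=e^{\xi_t-\xi}\,(1+\xi I_t)^{\ip{\mu,\alpha^\vee}-1}.
\]
By Lemma \ref{lem:paths}(ii), passing from $X$ to $\tilde X$ adds $\xi-\xi_T$ to $f_B(B_T)$. It also adds $\log(1+\xi I_T)\alpha^\vee$ to both $\gamma(B_T)$ and $\log a(z_T)$. As $\ip{\rho,\alpha^\vee}=1$, we get
\[
M_T=F(B_T(\tilde X))/F(B_T(X)).
\]

It remains to localize. Put $\eta_t(\pi)=\xi e^{-\alpha(\pi_t)}/(1-\xi I_t(\pi))_+\in(0,\infty]$. Direct integration gives $1-\xi I_t(\tilde\pi)=(1+\xi I_t(\pi))^{-1}$, so that $\eta_t(\tilde X)=\xi_t$. For $k>\xi$, let
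\[
\tau_k=\inf\{t:\xi_t\ge k\},\qquad X^k_t=X_t+\Big(\int_0^{t\wedge\tau_k}\xi_s\,ds\Big)\alpha .
\]
The added drift is bounded. By Girsanov's theorem, $X^k$ has the law $\P_\mu$ on $[0,T]$ under $M_{T\wedge\tau_k}\cdot\P_\mu$. Since $X^k=\tilde X$ up to time $\tau_k$, we have $\{\tau_k>T\}=\{\sup_{t\le T}\eta_t(X^k)<k\}$. Therefore
\[
\E_\mu\big[M_T\,\Psi(\tilde X)\,;\ \tau_k>T\big]=\E_\mu\Big[\Psi(X)\,;\ \sup_{t\le T}\eta_t(X)<k\Big].
\]
Let $k\to\infty$, using $\E_\mu[M_T]\le1$ for dominated convergence.
\end{proof}

\subsection{Identification of the conditional law}

\begin{proposition}\label{prop:conditional}
Under $\P_\mu$, we have $\psi_\mu(\Lambda_T)<\infty$ almost surely, and the law of $z_T$ given $\Fc^\Lambda_T$ is $F(z,\Lambda_T)\,dz/\psi_\mu(\Lambda_T)$.
\end{proposition}
\begin{proof}
Write $\Lambda$ for $(\Lambda_t)_{0<t\le T}$. Let $E$ be a measurable set of continuous maps $(0,T]\to\af$ whose values at $T$ stay in a bounded set. Define a Radon measure on $U_{>0}$ by
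\[
\mf_E(\varphi)=\E_\mu\left[\mathbf 1_E(\Lambda)\,\frac{\varphi(z_T)}{F(B_T)}\right].
\]
Take $\varphi\in C_c^\infty(U_{>0})$ and apply Proposition \ref{prop:girsanov} to the bounded functional in the brackets. The factor $F(B_T(\tilde X))$ cancels, and Lemma \ref{lem:paths}(ii) gives
\[
\int\varphi(x_\alpha(\xi)z)\,\mf_E(dz)=\E_\mu\left[\mathbf 1_E(\Lambda)\,\frac{\varphi(z_T)}{F(B_T)}\,;\ \xi I_T<1\right].
\]
By \eqref{eq:I}, $I_T=\chi^-_\alpha(n(z_T))$ is bounded when $z_T$ lies in the support of $\varphi$. For small $\xi$, the restriction $\xi I_T<1$ is therefore void. So $\mf_E$ is locally invariant, and Lemma \ref{lem:haar} yields
\[
\mf_E=\M(E)\,dz\qquad\text{for some constant }\M(E).
\]
Testing against a fixed $\varphi\geq0$ of integral one shows that $\M$ extends to a $\sigma$-finite measure. Hence the law of $(\Lambda,z_T)$ is
\[
F(z,\Lambda_T)\;\M(d\Lambda)\,dz .
\]
Its first marginal is $\psi_\mu(\Lambda_T)\,\M(d\Lambda)$, which must be a probability measure. Both assertions follow.
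\end{proof}

\section{Whittaker functions}\label{sec:whittaker}

We now read the properties of $\psi_\mu$ off Proposition \ref{prop:conditional}, by letting time go to infinity.

\begin{lemma}\label{lem:escape}
If $\mu\in C$, then $\P_\mu$-almost surely $\alpha(\Lambda_t)\to+\infty$ as $t\to\infty$, for all $\alpha\in\Pi$.
\end{lemma}
\begin{proof}
The functions $e^{-\alpha(X_t)}$ are integrable on $\R_+$, so $N_t(X)$ converges. For a fundamental weight $\varpi$, the quantity
\[
e^{\ip{\varpi,\Lambda_t-X_t}}=[\wo^{-1}N_t(X)]_0^{\varpi}
\]
is a matrix coefficient of $N_t(X)$, so it has a finite limit. It is increasing by Lemma \ref{lem:paths}(i), so the limit is positive. Thus $\Lambda_t-X_t$ converges, while $\alpha(X_t)\to+\infty$.
\end{proof}

\begin{proposition}\label{prop:whittaker}
The following hold.
\begin{itemize}
\item[(i)] The integral \eqref{eq:psi} converges absolutely for all $(\zeta,\lambda)\in\hf\times\af$. It is jointly analytic, and entire in $\zeta$.
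\item[(ii)] For $\mu\in\af$ and $t>0$, each $\E_\mu[\chi_\alpha(u_t)\mid\Fc^\Lambda_t]$ is a continuous function of $\Lambda_t$, and
\[
\nabla\log\psi_\mu(\Lambda_t)=\mu+\sum_{\alpha\in\Pi}\E_\mu\left[\chi_\alpha(u_t)\mid\Fc_t^\Lambda\right]\alpha .
\]
\item[(iii)] For $\mu\in C$,
\[
\psi_\mu(\lambda)=b(\mu)\,e^{\ip{\mu,\lambda}}\,\E_\mu\Big[\exp\Big(-\int_0^\infty V(\lambda+X_s)\,ds\Big)\Big].
\]
\item[(iv)] For all $\zeta\in\hf$, we have $H\psi_\zeta=\half\ip{\zeta,\zeta}\psi_\zeta$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Fix $\mu,\lambda\in\af$. On a finite time interval, the laws of $X$ for different drifts are equivalent. By Lemma \ref{lem:escape}, there is therefore a $T$ with $\P_\mu(\Lambda_T\in\lambda+C)>0$. By Proposition \ref{prop:conditional}, $\psi_\mu$ is finite at some point of $\lambda+C$. Since $\kappa_\alpha>0$, the last integral in \eqref{eq:psi} is increasing in each $\alpha(\lambda)$, so $\psi_\mu(\lambda)<\infty$.

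That integral is the Laplace transform of a positive measure, in the variables $\zeta$ and $q_\alpha=e^{-\alpha(\lambda)}$. We have shown that it converges for all real $\zeta$ and all $q_\alpha>0$. It is thus holomorphic for $\zeta\in\hf$ and $\operatorname{Re}q_\alpha>0$, and can be differentiated under the integral sign.

(ii) Differentiate \eqref{eq:psi} in the $q_\alpha$, then use \eqref{eq:fB} and Proposition \ref{prop:conditional}.

(iii) By Lemma \ref{lem:toric}, $\Gamma_\mu:=b(\mu)^{-1}a^\mu e^{-\chi}\omega$ is a probability measure, under which the $t_k$ are independent gamma variables. Put
\[
h_\lambda(z)=e^{-\sum_\alpha e^{-\alpha(\lambda)}\kappa_\alpha(z)},\qquad
\phi(\lambda)=\int h_\lambda\,d\Gamma_\mu=\frac{e^{-\ip{\mu,\lambda}}\psi_\mu(\lambda)}{b(\mu)} .
\]
The law of $z_T$ given $\Lambda_T$ is $h_{\Lambda_T}\Gamma_\mu/\phi(\Lambda_T)$. We have $0<h_{\Lambda_T}\le1$, and $h_{\Lambda_T}\to1$ pointwise by Lemma \ref{lem:escape}. Hence $z_T$ converges in law to $\Gamma_\mu$. By \eqref{eq:I} and Lemma \ref{lem:S}, we have $\kappa_\alpha(Sz_T)=I^\alpha_T$, and $S$ preserves $\Gamma_\mu$. Therefore
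\[
\E_\mu\Big[e^{-\int_0^TV(\lambda+X_s)ds}\Big]=\E_\mu\left[h_\lambda(Sz_T)\right]
\xrightarrow[T\to\infty]{}\phi(\lambda).
\]

(iv) For $\mu\in C$, (iii) and the Markov property of $X$ show that
$\phi(\lambda+X_t)e^{-\int_0^tV(\lambda+X_s)ds}$ is a martingale. As $\phi$ is smooth, It\^o's formula gives $\half\Delta\phi+\mu\cdot\nabla\phi=V\phi$. This is the stated equation for $\zeta=\mu$. It extends to all $\zeta$ by (i).
\end{proof}

\section{The Whittaker process}\label{sec:process}

\subsection{Markov property and generator}

\begin{proof}[Proof of Theorem \ref{thm:markov}, first part]
Fix $s>0$ and put $Y_t=\mu+\sum_\alpha\chi_\alpha(u_t)\alpha-\nabla\log\psi_\mu(\Lambda_t)$. By Lemma \ref{lem:paths}(i), for $t\ge s$,
\[
Z_t:=\Lambda_t-\Lambda_s-\int_s^t\nabla\log\psi_\mu(\Lambda_{t'})\,dt'
=X^\circ_t-X^\circ_s+\int_s^tY_{t'}\,dt' .
\]
The first expression shows that $Z$ is $\Fc^\Lambda$-adapted. The second shows that it has the quadratic variation of a Brownian motion.

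Let $\sigma_k=\inf\{t\ge s:|\Lambda_t|\ge k\}$. Since $\chi_\alpha(u_t)>0$, Proposition \ref{prop:whittaker}(ii) implies that $Y_t\mathbf 1_{t<\sigma_k}$ is bounded in $L^1$, uniformly in $t\geq s$, and has zero conditional expectation given $\Fc_t^\Lambda$. By Fubini's theorem and the martingale property of $X^\circ$, the stopped process $Z_{t\wedge\sigma_k}$ is an $\Fc^\Lambda$-martingale. By L\'evy's characterization, $Z$ is an $\Fc^\Lambda$-Brownian motion. So, from any time $s>0$ on,
\[
d\Lambda_t=dZ_t+\nabla\log\psi_\mu(\Lambda_t)\,dt .
\]
The drift is smooth, so pathwise uniqueness holds, and $\Lambda$ is the diffusion with generator $\half\Delta+\nabla\log\psi_\mu\cdot\nabla$. The other form of the generator follows from Proposition \ref{prop:whittaker}(iv).
\end{proof}

\subsection{The law at a fixed time}
Let $\vartheta_t(dx)=\P_0(\Lambda_t\in dx)/\psi_0(x)$. Theorem \ref{thm:canonical} gives $\E_0[e^{\ip{\zeta,X_t}}\mid\Lambda_t]=\psi_\zeta(\Lambda_t)/\psi_0(\Lambda_t)$ for $\zeta\in\hf$. Using the Cameron--Martin formula for the first identity below, we obtain
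\begin{equation}\label{eq:theta}
\P_\mu(\Lambda_t\in dx)=e^{-t|\mu|^2/2}\psi_\mu(x)\,\vartheta_t(dx),
\qquad \int\psi_{i\nu}\,d\vartheta_t=e^{-t|\nu|^2/2}.
\end{equation}
It remains to invert this transform, for which we quote the Whittaker Plancherel theorem.

\begin{thm}[Wallach \cite{Wal}]\label{thm:wallach}
There is a family of smooth functions $E_\zeta$ on $\af$, meromorphic in $\zeta\in\hf$, with the following properties.
\begin{itemize}
\item[(a)] For $\mu\in C$, we have $HE_\mu=\half|\mu|^2E_\mu$. The function $e^{-\ip{\mu,x}}E_\mu(x)$ is bounded, and tends to $1$ as $\min_{\alpha\in\Pi}\alpha(x)\to+\infty$.
\item[(b)] For $g\in C_c^\infty(\af)$,
\[
\int_\af|g|^2dx=\frac1{(2\pi)^r|W|}\int_\af\Big|\int_\af g\,\overline{E_{i\nu}}\,dx\Big|^2d\nu .
\]
\end{itemize}
\end{thm}

In the notation of \cite{Wal}, applied to the split real form of $G$,
\[
E_\zeta(x)=\frac{e^{-\rho(h)}\,J_{\chi,-2\zeta}\left(\pi_{-2\zeta}(\exp h)1\right)}{c(-2\zeta)},\qquad h=-x/2 .
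\]
This is the Jacquet integral divided by Harish-Chandra's $c$-function, with the generic character chosen so as to produce the potential $V$. The bound and the limit in (a) follow from the Jacquet integral by dominated convergence. Wallach normalizes $d\nu$ as in the spherical inversion formula, and the constant in (b) is the one in that formula \cite[Chapter 6]{GV}.

\begin{proof}[Proof of Theorem \ref{thm:markov}, second part]
Let $\mu\in C$. By (a), the process
\[
e^{-\ip{\mu,\lambda+X_t}}E_\mu(\lambda+X_t)\,e^{-\int_0^tV(\lambda+X_s)ds}
\]
is a bounded $\P_\mu$-martingale, with limit $e^{-\int_0^\infty V(\lambda+X_s)ds}$. Proposition \ref{prop:whittaker}(iii) then gives $\psi_\mu=b(\mu)E_\mu$, and this extends meromorphically to $\hf$. By (b), the transform $\hat g(\nu)=\int g\,\psi_{-i\nu}\,dx$ extends to an isometry from $L^2(dx)$ into $L^2(s(\nu)d\nu)$.

Let $P_tg(x)=\E_0[g(x+X_t)e^{-\int_0^tV(x+X_s)ds}]$. Since $V$ is smooth and nonnegative, $H$ is essentially self-adjoint on $C_c^\infty(\af)$ and its closure generates $P_t$ \cite{Sim}. On this core, $\widehat{Hg}=-\half|\nu|^2\hat g$ by Proposition \ref{prop:whittaker}(iv). Hence $\widehat{P_tg}=e^{-t|\nu|^2/2}\hat g$. Pairing with test functions gives, for $g\in C_c^\infty(\af)$,
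\begin{equation}\label{eq:Pt}
P_tg(x)=\int_\af e^{-t|\nu|^2/2}\,\hat g(\nu)\,\psi_{i\nu}(x)\,s(\nu)\,d\nu .
\end{equation}
Here $|\psi_{i\nu}|\le\psi_0$, the function $\hat g$ is bounded, and $s$ grows at most exponentially. So both sides are continuous, and \eqref{eq:Pt} holds for every $x$.

By Girsanov's theorem and $H\psi_0=0$, the diffusion $\Lambda$ has the semigroup $\psi_0^{-1}P_t\psi_0$ under $\P_0$. The Markov property therefore reads $\int g\,d\vartheta_{2t}=\int P_tg\,d\vartheta_t$. Insert \eqref{eq:Pt} and use \eqref{eq:theta}. Fubini's theorem applies because $\int\psi_0\,d\vartheta_t=1$, and we find
\[
\int g\,d\vartheta_{2t}=\int_\af e^{-t|\nu|^2}\hat g(\nu)\,s(\nu)\,d\nu
=\int_\af g(x)\Big(\int_\af e^{-t|\nu|^2}\psi_{-i\nu}(x)\,s(\nu)\,d\nu\Big)dx .
\]
Replacing $t$ by $t/2$ and returning to \eqref{eq:theta} proves \eqref{eq:law}.
\end{proof}

\end{document}
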